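\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\II{{\mathbb I}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\Ee{{\mathcal E}}
\def\Qq{{\mathcal Q}}
\def\Ss{{\mathcal S}}
\def\Xx{{\mathcal X}}
\def\Ll{{\mathcal L}}
\def\BB{B^\alpha_{p,\theta}}
\def\UU{U^\alpha_{p,\theta}}
\title{\sffamily Shifted lattices and sampling recovery of functions\\
with mixed smoothness beyond the sparse grid order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_n(W)_q$ be the smallest worst case error in $L_q([0,1]^d)$, $d\ge2$, of a linear
algorithm that uses $n$ values of a function from the class $W$. For classes of mixed
smoothness $\alpha$ and integrability $p<q$, the best known upper bounds for $r_n$ come from
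Smolyak's sparse grids. For Sobolev classes they are sharp if $q<\infty$ and $p,q$ lie on the same
side of $2$. We show that for all $1<p<2<q\le\infty$ and $\alpha>1/p$ they can be improved by an
explicit power of $\log n$. This follows from new bounds for the Besov classes $\BB$. In the
uniform norm we improve the sparse grid bound for all $p<2$ and all $\theta$, and for $p\le1$ we
determine the exponent of the logarithm:
\[
r_n(\BB)_\infty \ = \ n^{-\alpha+1/p}(\log n)^{(d-1)(1-1/\theta)_+ +o(1)} .
\]
We also improve the known bounds for nonlinear recovery. The nodes come from a small sparse grid and
randomly shifted copies of a Frolov lattice.
\end{abstract}

\section{Introduction}

We study the recovery of a continuous function $f$ on $\II^d:=[0,1]^d$, $d\ge2$, from $n$ of its
values. For a class $W$ of such functions, put
\[
r_n(W)_q \ := \ \inf_{\xi,\Phi}\ \sup_{f\in W}\Big\|f-\sum_{j=1}^n f(x^j)\varphi_j\Big\|_q ,
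\]
where $\xi=\{x^j\}_{j=1}^n\subset\II^d$ and $\Phi=\{\varphi_j\}_{j=1}^n\subset L_q(\II^d)$. If the sum
is replaced by an arbitrary map of $f(x^1),\dots,f(x^n)$ into $L_q$, we write $\varrho_n(W)_q$. Clearly
$\varrho_n\le r_n$. We consider the Besov class $\BB$ of mixed smoothness $\alpha$, defined in
Section~\ref{S2}, and the unit ball $W^\alpha_p$ of the periodic Sobolev space of mixed smoothness.

We write $A\ll B$ if $A\le CB$ with $C$ depending only on the fixed parameters. Logarithms are to base
$2$, $x_+:=\max(x,0)$, and $p'$ is the conjugate exponent, with $p':=\infty$ for $p\le1$. Throughout,
$0<p<q\le\infty$, $0<\theta\le\infty$, $\alpha>1/p$, and
\[
a:=\alpha-\frac1p,\qquad \beta:=a+\frac1q,\qquad
\kappa:=\begin{cases}(1/q-1/\theta)_+, & q<\infty,\\ (1-1/\theta)_+, & q=\infty.\end{cases}
\]

Using B-spline quasi-interpolation on the sparse grids of Smolyak \cite{S}, Dinh D\~ung \cite{D1} proved
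\begin{equation}\label{old}
r_n(\BB)_q \ \ll\ (n^{-1}\log^{d-1}n)^{\beta}\,(\log^{d-1}n)^{\kappa}.
\end{equation}
He showed that this is the right order if $1<p<q\le2$, and if $2\le p<q<\infty$, $2\le\theta\le q$.
Byrenheid and Ullrich \cite{BU} proved that $W^\alpha_p$ obeys the bound \eqref{old} with $\theta=p$, and that it is
sharp for $1<p<q\le2$ and for $2\le p<q<\infty$. For $W^\alpha_2$ and $q=\infty$ the sharp order is due to
Temlyakov \cite{Te}. On the diagonal $p=q$, sparse grids are known not to be optimal for $W^\alpha_p$.
There the right order was found by Dolbeault, Krieg and Ullrich \cite{DKU} for $p=2$, and recently by
K\"a{\ss}emodel, Neumayer and Ullrich \cite{KNU} and Dinh D\~ung \cite{D2} for $1<p<\infty$,
$\alpha>\max(1/p,1/2)$.

In the range $p<2<q$ the bound \eqref{old} has, to our knowledge, not been improved, and it was not
known whether it is sharp; see \cite[Figure 1]{BU} and \cite[Figure 1]{KPUU}. The power $n^{-\beta}$ is
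optimal, so the question concerns the logarithmic factor. We prove bounds of the form
\begin{equation}\label{new}
r_n(\BB)_q \ \ll\ (n^{-1}\log^{d-1}n)^{\beta}\,(\log^{d-1}n)^{\kappa-\beta\gamma+\varepsilon}
\qquad\text{for every }\varepsilon>0,
\end{equation}
with a gain $\gamma>0$. Our results are as follows.

\begin{itemize}
\item[(i)] For $1\le p<2<q<\infty$, the bound \eqref{new} holds with
\begin{equation}\label{gamma}
\gamma \ = \ \frac{\alpha\,(2-\max(p,q'))-\big(1/p-1/\min(\theta,q)\big)_+}{\alpha+1/\max(p',q)},
\end{equation}
provided this number is positive. It follows that for $0<p<2<q<\infty$ and $\min(\theta,q)\le p'$, the
bound \eqref{old} is not sharp for any $\alpha>1/p$. For the remaining $\theta$ it is not sharp when $\alpha$ is large.

\item[(ii)] For $0<p<2$ and $q=\infty$, the bound \eqref{new} holds with $\gamma=\min(2-p,1)$. For $p\le1$
this gain is the best possible:
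\begin{equation}\label{sharp}
n^{-a}(\log^{d-1}n)^{(1-1/\theta)_+}\ \ll\ r_n(\BB)_\infty\ \ll\ n^{-a}(\log^{d-1}n)^{(1-1/\theta)_++\varepsilon}.
\end{equation}
So the exponent of the logarithm does not depend on the smoothness in this case.

\item[(iii)] For $1\le p<2$, $p<q<\infty$ and $\theta\le p$,
\begin{equation}\label{nonlin}
\varrho_n(\BB)_q\ \ll\ n^{-\beta}(\log^{d-1}n)^{(p-1)\beta+\varepsilon}.
\end{equation}

\item[(iv)] For $1<p<2$, the class $W^\alpha_p$ obeys the upper bounds in (i)--(iii) with $\theta=p$. Together
with \cite{BU}, this shows for all $1<p<q<\infty$ and $\alpha>1/p$ that
\begin{equation}\label{iff}
r_n(W^\alpha_p)_q\asymp(n^{-1}\log^{d-1}n)^\beta\quad\text{if and only if}\quad q\le2\ \text{ or }\ p\ge2 .
\end{equation}
\end{itemize}

For example, for $W^1_{4/3}$ in $L_4(\II^2)$ the bound $n^{-1/2}(\log n)^{1/2}$ becomes
$n^{-1/2}(\log n)^{7/30+\varepsilon}$. By (iii) and (iv), nonlinear algorithms beat all linear ones on
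$W^\alpha_p$ for $1<p<q\le2$ in every dimension $d\ge2$. For $q=2$ and large $d$ this was shown in
\cite{JUV,DT}, with a larger exponent of the logarithm than in \eqref{nonlin}.

We do not obtain the exact order in the whole range $p<2<q$. We have matching lower bounds, up to
$\varepsilon$, only in \eqref{sharp} and in \eqref{nonlin} with $p=1$, and we do not claim that the other exponents are final.

The method is as follows. The hyperbolic cross wavelet space of level $m$ has about $2^mM$ basis functions on
the cube, where $M=m^{d-1}$, and a sparse grid spends one node on each of them. We use only about $2^mJ$
nodes, where $J$ is a smaller power of $m$. They come from shifted copies of one lattice. There are then far fewer
nodes than coefficients, so the matrix describing the quadrature error of the coefficients is large on
$\ell_2$. However, we show that products of independent matrices of this kind are small from $\ell_p$ to $\ell_s$ if $p<2<s$.

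Several ingredients have precedents. Sparse grids are corrected by quadratures for the coefficients of the
residual in \cite{KNU,D2}. Residuals are corrected repeatedly with independent samples in \cite{K}, and
randomized Frolov lattices are used for integration in \cite{KN}. The argument for (ii) and (iii) adapts the
link between expansion and restricted isometry in $\ell_p$ found in \cite{BGIKS,AGR,GMM}, where the
exponent $p-1$ also occurs. Lemma~\ref{L:inc}(i) uses the range decomposition behind the point--box
incidence bounds of \cite{BCSTT,CH}. The interpolation in Lemma~\ref{L:word} is modelled on the
Kunze--Stein phenomenon on trees.

Section~\ref{S2} passes from B-spline to wavelet representations. In Section~\ref{S3} we choose the shifts
and estimate the error matrices. Section~\ref{S4} contains the proofs of (i)--(iv). An auxiliary incidence
estimate is proved in Section~\ref{S5}.

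\section{B-spline and wavelet representations}\label{S2}

For $e\subset\{1,\dots,d\}$, let $\omega^e_l(f,t)_p$ be the mixed modulus of smoothness on $\II^d$ of order
$l>\alpha$ in the variables $x_i$, $i\in e$. The class $\BB$ is the unit ball of the quasi-norm
\[
B(f):=\sum_e\big\|\big(2^{\alpha|k|_1}\omega_l^e(f,2^{-k})_p\big)_k\big\|_{\ell_\theta},
\]
where $k$ runs over the vectors of $\ZZ^d_+$ that vanish outside $e$.

Fix an even $r>\max(l,\alpha+1)$. Let $\Sigma(k)$ be the space of tensor product splines of order $r$ on
$\II^d$ with knots $2^{-k_i}\ZZ$ in the variable $x_i$. We use the following facts from
\cite[Theorem 2.1, Lemmas 3.1 and 5.3]{D1}.
\begin{itemize}
\item There are linear operators $q_k:C(\II^d)\to\Sigma(k)$ with $f=\sum_{k\in\ZZ_+^d}q_k(f)$ and
\begin{equation}\label{qk}
\big\|\big(2^{\alpha|k|_1}\|q_k(f)\|_p\big)_k\big\|_{\ell_\theta}\ \ll\ B(f).
\end{equation}
\item The operator $R_m:=\sum_{|k|_1\le m}q_k$ is a linear sampling algorithm with $\ll2^mm^{d-1}$ nodes.
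\item If $0<s<q<\infty$ and $g_k\in\Sigma(k)$, then
\begin{equation}\label{tem}
\Big\|\sum_kg_k\Big\|_{L_q(\II^d)}\ \ll\ \Big(\sum_k\big(2^{(1/s-1/q)|k|_1}\|g_k\|_s\big)^q\Big)^{1/q}.
\end{equation}
\end{itemize}
Let $\UU$ be the set of $f\in C(\II^d)$ for which the left side of \eqref{qk} is at most $1$. By Nikol'skii's
inequality for splines,
\begin{equation}\label{emb}
\BB\subset C\,U^{a+1/p_1}_{p_1,\theta_1},\qquad p_1\ge p,\quad\theta_1\ge\theta .
\end{equation}
We shall therefore prove the upper bounds for $\UU$ with $p,\theta\ge1$. This class is convex and symmetric.
It is also equicontinuous, because $\|q_k(f)\|_\infty\ll2^{-a|k|_1}$ on it.

We extend a function $g$ from $[0,1]$ to $\RR$ by reflection. For $x<0$ the extension is
$\chi(x)\sum_{j=1}^r\lambda_jg(-x/j)$, where $\sum_j\lambda_j(-1/j)^i=1$ for $0\le i<r$, and $\chi$ is smooth,
equals $1$ on $[0,1]$ and is supported in $(-1,2)$. For $x>1$ it is defined symmetrically. This operator is
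bounded in $L_p$ and in the univariate Sobolev space of order $r-1$. Let $\Ee$ be its $d$-fold tensor
product, and put $\tilde f:=\Ee f$. Then $\tilde f$ is supported in $[-1,2]^d$, and each value of $\tilde f$ is a fixed linear
combination of at most $r^d$ values of $f$.

Take a compactly supported orthonormal wavelet system of class $C^2$ with $r$ vanishing moments \cite{Da}.
Let $E_j$ be the projection onto its $j$th scaling space, $D_0:=E_0$, and $D_j:=E_j-E_{j-1}$ for $j\ge1$.
For $k\in\ZZ_+^d$ put $D_k:=D_{k_1}\otimes\dots\otimes D_{k_d}$, and let $V_k$ be the range of
$E_{k_1}\otimes\dots\otimes E_{k_d}$. By the stability of the scaling basis,
\begin{equation}\label{sup}
\sum_I\sup_I|g|^s\ \ll\ 2^{|k|_1}\|g\|_s^s,\qquad g\in V_k,\quad1\le s<\infty,
\end{equation}
where $I$ runs over the dyadic cells with sides $2^{-k_i}$. So on $\II^d$ the function $|g|$ is majorized by a
spline from $\Sigma(k)$ of $L_s$-norm $\ll\|g\|_s$. Hence \eqref{tem} also holds for $g_k\in V_k$ and $s\ge1$.

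From now on $m$ is a sufficiently large integer, and
\[
M:=m^{d-1},\qquad \Gamma:=\{k\in\ZZ^d_+:|k|_1=m\},\qquad m_*:=m-\lceil\log M\rceil .
\]
Thus $|\Gamma|\asymp M$, and $R_{m_*}$ has $\ll2^m$ nodes. The range of the projection
\begin{equation}\label{Pm}
P_m:=\sum_{|k|_1\le m}D_k=\sum_{k\in\Gamma}D_{k_1}\otimes\dots\otimes D_{k_{d-1}}\otimes E_{k_d}
\end{equation}
has an orthogonal tensor product basis $\{\psi_Q\}_{Q\in\Qq}$ adapted to the last sum. We normalize it by
$\|\psi_Q\|_2^2=2^{-m}$, so that $|\psi_Q|\ll1$. Each index $Q$ has a \emph{shape} $k=k(Q)\in\Gamma$. We
also write $Q$ for the supporting box of $\psi_Q$, which has sides $\asymp2^{-k_i}$. The boxes of one shape are
translates of each other, and they cover $\RR^d$ with bounded overlap.

For $c=(c_Q)$, let $c^k$ be its part of shape $k$, and put
$\|c\|_{p,\theta}:=\|(\|c^k\|_p)_{k\in\Gamma}\|_\theta$. We have
\begin{equation}\label{stab}
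\Big\|\sum_{k(Q)=k}c_Q\psi_Q\Big\|_p\asymp2^{-m/p}\|c^k\|_p,\qquad
\|c\|_{p,\theta_1}\ll M^{(1/\theta_1-1/\theta)_+}\|c\|_{p,\theta}.
\end{equation}

\begin{lemma}\label{L:rep}
Let $p,\theta\ge1$ and $f\in\UU$.
\begin{itemize}
\item[\rm(i)] $\|\tilde f-P_m\tilde f\|_{L_q(\II^d)}\ll2^{-\beta m}M^\kappa$.
\item[\rm(ii)] There are $u_Q\ge0$ with $\|u\|_{p,\theta}\ll2^{-am}$ and
$|(\tilde f-P_m\tilde f)(x)|\le\sum_{Q\ni x}u_Q$ for all $x\in\RR^d$.
\item[\rm(iii)] The coefficients $c$ of $P_m\Ee(f-R_{m_*}f)$ satisfy $\|c\|_{p,1}\ll M^{\alpha+2}2^{-am}$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the Jackson inequality for wavelets and the Bernstein inequality for splines in each variable in turn.
This gives $\|D_j\Ee g\|_p\ll\prod_i2^{-(r-1)(j_i-k_i)_+}\|g\|_p$ for $g\in\Sigma(k)$. Since $0<\alpha<r-1$,
Young's inequality yields
\begin{equation}\label{Dk}
\big\|\big(2^{\alpha|j|_1}\|D_j\tilde f\|_p\big)_j\big\|_{\ell_\theta}\ll1 .
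\end{equation}
By \eqref{sup}, the series $\sum_jD_j\tilde f$ converges to $\tilde f$ absolutely and uniformly. Assertion (i) follows
from \eqref{Dk} and H\"older's inequality, together with \eqref{tem} for $s=p$ if $q<\infty$, and with \eqref{sup} if $q=\infty$.

For each $j$ with $|j|_1>m$ choose $\pi(j)\in\Gamma$ with $\pi(j)\le j$, and put
$u_Q:=\sum_{\pi(j)=k(Q)}\sup_Q|D_j\tilde f|$. The pointwise bound in (ii) is clear. Each shape has
$\ll\nu^{d-1}$ preimages with $|j|_1=m+\nu$. So \eqref{sup} and \eqref{Dk} give
$\|u\|_{p,\theta}\ll\sum_{\nu\ge1}\nu^{d-1}2^{-a(m+\nu)}\ll2^{-am}$.

Finally, $\|c^k\|_p\ll2^{m/p}\|f-R_{m_*}f\|_p\ll2^{m/p}2^{-\alpha m_*}M$ for each $k\in\Gamma$. Summing over $k$ proves (iii).
\end{proof}

\section{Shifted lattices and error matrices}\label{S3}

Put $H:=\log^2m$. Note that $2^H$ grows faster than every power of $M$. We write $A\preceq B$ if
$A\le C(\log m)^CB$. Two shapes $k,k'\in\Gamma$, or two boxes of these shapes, are \emph{near} if
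$|k-k'|_1\le H$, and \emph{far} otherwise. Each shape is near to $\preceq1$ shapes.

Let $\Lambda_0$ be a Frolov lattice of determinant $1$. We need only that $\prod_i|x_i|$ is bounded away from
zero on the nonzero points of $\Lambda_0$ and of its dual lattice \cite{Sk}. Put $\Lambda:=2^{-m/d}\Lambda_0$, and
let $\Lambda^*$ be its dual. An axis-parallel box of volume $v$ then contains $\ll1+2^mv$ points of any
translate of $\Lambda$, and $\ll1+2^{-m}v$ points of any translate of $\Lambda^*$. For the weight
$w_k(y):=\prod_i(1+2^{-k_i}|y_i|)$ this gives
\begin{equation}\label{w}
\sum_{h\in\Lambda^*}w_k(y+h)^{-2}\ \ll\ 2^{|k|_1-m},\qquad|k|_1\ge m,\quad y\in\RR^d .
\end{equation}

Fix integers $T,L\ge1$, and let $1\le J\le M$ be an integer. Constants may depend on $T$ and $L$, but not on $J$. Given shifts $z^{t,j}$, put
\[
X_t:=\bigcup_{j=1}^J(\Lambda+z^{t,j}),\qquad X:=\bigcup_{t=1}^TX_t .
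\]
We call $(t,j)$ the \emph{colour} of the points of $\Lambda+z^{t,j}$. Each $Q\in\Qq$ contains $\ll1$ points of each
colour. Put $B_k:=\{x:|x_i|\le M^22^{-k_i},\ 1\le i\le d\}$, and let $k\vee k'$ be the coordinatewise maximum.

\begin{lemma}\label{L:shift}
The shifts can be chosen so that the cosets are disjoint and the following assertions hold.
\begin{itemize}
\item[\rm(i)] If $x\ne y$ are in $X$ and $|x-y|_\infty\le2^m$, then $\prod_i|x_i-y_i|\ge2^{-m-H}$.
\item[\rm(ii)] Let $x^0,\dots,x^\nu\in X$, $1\le\nu\le L$, and $x^{\nu+1}:=x^0$. Suppose that $x^{j+1}-x^j\in B_{k^j}$ with
$k^j\in\Gamma$ for $0\le j\le\nu$. If none of $x^1,\dots,x^\nu$ has the colour of $x^0$, then $k^0$ and $k^\nu$ are near.
\item[\rm(iii)] For all $t$, all near $k,k'\in\Gamma$ and all $h\in\Lambda^*\setminus\{0\}$,
\[
\Big|\frac1J\sum_{j=1}^Je^{2\pi ih\cdot z^{t,j}}\Big|\ \le\ HJ^{-1/2}w_{k\vee k'}(h).
\]
\end{itemize}
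\end{lemma}

\begin{proof}
Choose the shifts independently and uniformly modulo $\Lambda$. The cosets are almost surely disjoint. A
random coset meets a set of volume $v$ with probability at most $2^mv$. We show that each assertion
fails with probability tending to zero as $m\to\infty$.

Assertion (i) is automatic for points of the same colour. The set of forbidden differences has volume
$\ll M2^{-m-H}$. So (i) fails with probability $\ll M^32^{-H}$.

For (ii), fix $\nu$, the colours and the shapes, with $k^0,k^\nu$ far. There are at most $M^C$ such choices.
Condition on all shifts except that of $x^0$. After a translation by a lattice vector we may assume that $x^1$ is
its own shift. Then there are at most $M^C$ possibilities for $x^2,\dots,x^\nu$. For each of them, the coset of
$x^0$ must meet $(x^1+B_{k^0})\cap(x^\nu+B_{k^\nu})$. Since $|k^0\vee k^\nu|_1>m+H/2$, this set has volume
$\ll M^{2d}2^{-m-H/2}$. So (ii) fails with probability at most $M^C2^{-H/2}$.

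By Hoeffding's inequality, a single inequality in (iii) fails with probability at most
$4\exp(-H^2w_{k\vee k'}(h)^2/4)\ll e^{-H^2/8}w_{k\vee k'}(h)^{-2}$. By \eqref{w}, the sum over $t,k,k',h$ is
$\ll M^22^He^{-H^2/8}$.
\end{proof}

Fix such shifts. Define the empirical Gram matrices and the error matrices by
\[
G_t(Q,Q'):=\frac1J\sum_{x\in X_t}\psi_Q(x)\psi_{Q'}(x),\qquad Z_t:={\rm Id}-G_t .
\]
Any matrix $Z$ on $\Qq\times\Qq$ splits as $Z^{\rm n}+Z^{\rm f}$, where the two parts keep the entries at near
and at far pairs. Let $S_t$ be the incidence matrix on $X_t\times\Qq$, so that $S_t(x,Q)=1$ if $x\in Q$ and
$S_t(x,Q)=0$ otherwise. Put
\[
N_t:={\rm Id}+J^{-1}(S_t^\top S_t)^{\rm n},\qquad F_t:=J^{-1}(S_t^\top S_t)^{\rm f}.
\]
Inequalities and absolute values of vectors and matrices are meant entrywise. We have $|Z_t^{\rm n}|\ll N_t$ and
$|Z_t^{\rm f}|\ll F_t$. The row and column sums of $N_t$ are $\preceq1$, and those of $F_t$ are $\ll M$.

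We use two elementary facts. A matrix with absolute row sums at most $A$ and absolute column sums at most $B$ has norm at most
$A^{1/p'}B^{1/p}$ on $\ell_p$ (Schur's test). If $Z=Z^{\rm n}$, then the norm of $Z$ with respect to
$\|\cdot\|_{p,\theta}$ is $\preceq\|Z\|_{p\to p}$.

\begin{lemma}\label{L:near}
For $1\le p\le2$ we have $\|Z_t^{\rm n}\|_{p\to p}\preceq J^{-1/p'}$.
\end{lemma}

\begin{proof}
The case $p=1$ is clear. By interpolation it suffices to treat $p=2$, and a single block with near shapes $k,k'$.
Let $g,g'$ have finitely supported coefficients $c,c'$ of these shapes. By Poisson's formula and
Lemma~\ref{L:shift}(iii),
\[
|\langle Z_tc,c'\rangle|=\Big|2^m\int gg'-\frac1J\sum_{x\in X_t}g(x)g'(x)\Big|
\le2^mHJ^{-1/2}\sum_{h\in\Lambda^*}w_{k\vee k'}(h)\,|\widehat{gg'}(h)| .
\]
Put $\Psi(y):=\sum_{h\in\Lambda^*}(w_k|\hat g|)(y+h)$, and define $\Psi'$ from $k',g'$ in the same way. Since
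$w_{k\vee k'}(h)\le w_k(y)w_{k'}(h-y)$, the last sum in the display is at most
$\int_{\RR^d/\Lambda^*}\Psi(y)\Psi'(-y)\,dy$. The Cauchy--Schwarz inequality and \eqref{w} give
\[
\int_{\RR^d/\Lambda^*}\Psi^2\ \ll\ \|w_k^2\hat g\|_2^2\ \ll\
\sum_{\lambda\in\{0,1,2\}^d}2^{-2k\cdot\lambda}\|\partial^\lambda g\|_2^2\ \ll\ 2^{-m}\|c\|_2^2 .
\]
The same holds for $\Psi'$. Hence $|\langle Z_tc,c'\rangle|\ll HJ^{-1/2}\|c\|_2\|c'\|_2$.
\end{proof}

The last step of our algorithm will be a projection onto a lower level $m_0\le m$. Put $b:=2^{m-m_0}$, and
assume that $bJ\le M$. By \eqref{Pm}, $P_{m_0}$ acts on the functions of shape $k$ as $E_{k_d-m+m_0}$ in the
last variable, or as zero if this index is negative. Let $\Pi$ be its matrix in the basis $\{\psi_Q\}$. The entries
of $\Pi$ are $\ll1/b$ in absolute value. They vanish unless the two boxes have the same shape $k$ and differ by a
translation of length $\ll b2^{-k_d}$ in the last variable. In particular, $|\Pi|$ has row and column sums $\ll1$.

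\begin{lemma}\label{L:word}
Let $1\le p<2<s<\infty$, $\tau:=\min(p',s)$ and $\sigma:=\max(p',s)$. Let $Y=|\Pi|Y_1\cdots Y_t$, where
$t\le T$ and $Y_j\in\{N_j,F_j\}$. If $Y_j=F_j$ for exactly $\nu\ge1$ indices $j$, then
\[
\|Y\|_{p\to s}\ \preceq\ b^{-1/\tau'}(M/J)^{1/\sigma}\big(M^{1/\tau}J^{-1/\tau'}\big)^\nu .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that
\begin{equation}\label{1inf}
Y(Q,Q')\ \preceq\ b^{-1}J^{-\nu}.
\end{equation}
This entry is a sum over paths $Q,Q_0,x^1,Q_1,\dots,x^t,Q_t=Q'$ with $x^j\in X_j\cap Q_{j-1}\cap Q_j$. The boxes
$Q_{j-1},Q_j$ are far if $Y_j=F_j$, and near otherwise. The first link has weight $|\Pi(Q,Q_0)|>0$, and each point
has weight $1/J$. If $Y_j=N_j$, the $j$th step may also be trivial: then $Q_{j-1}=Q_j$, there is no point $x^j$, and the
weight is $1$. Fix $j$ with $Y_j=F_j$. We make two observations.

(a) \emph{The colour of $x^j$ is the same for all paths.} Given two paths, list the points of the first in order
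and then those of the second in reverse order. We get a cycle of at most $2T$ points. Consecutive points lie in a
common box, except perhaps the first points of the two paths, whose difference lies in $B_{k(Q)}$. The two links
at $x^j$ have the far shapes $k(Q_{j-1})$ and $k(Q_j)$. We take $L\ge2T$. By Lemma~\ref{L:shift}(ii), the colour of $x^j$
occurs again in the cycle. The only other point of the cycle from $X_j$ is the $j$th point of the second path.

(b) \emph{If two paths have the same $x^j$, then their boxes $Q_{j-1}$ are near.} The parts of the two paths
between $Q$ and $x^j$ form a cycle in which the colour of $x^j$ occurs once. If this cycle has another point, we apply
Lemma~\ref{L:shift}(ii). Otherwise both boxes have the shape $k(Q)$.

Now sum over the paths, starting from $Q'$ and moving backwards. A step with $Y_j=N_j$ has total weight
$\preceq1$. At a step with $Y_j=F_j$ there are $\ll1$ choices of $x^j\in Q_j$ by (a), and then $\preceq1$ choices of
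$Q_{j-1}$ by (b). So this step has total weight $\preceq1/J$. The remaining link has weight $\ll1/b$. This proves \eqref{1inf}.

\emph{Step 2.} Fix an integer $C_1$. We show that if $c$ has at most $M^{C_1}$ nonzero entries, then
\begin{equation}\label{22}
\|Yc\|_2\ \preceq\ b^{-1/2}(M/J)^{(\nu+1)/2}\|c\|_2 .
\end{equation}
Let $j_1<\dots<j_\nu$ be the indices with $Y_j=F_j$. Since $F_j\le J^{-1}S_j^\top S_j$, we have
\[
Y\le J^{-\nu}\big(|\Pi|K_0S_{j_1}^\top\big)\big(S_{j_1}K_1S_{j_2}^\top\big)\cdots
\big(S_{j_{\nu-1}}K_{\nu-1}S_{j_\nu}^\top\big)\big(S_{j_\nu}K_\nu\big),
\]
where each $K_i$ is a possibly empty product of matrices $N_j$. All these matrices have at most $M^C$ nonzero
entries in each column. So only a set $\Xx\subset X$ of at most $M^C$ points is involved when the product is
applied to $|c|$, and we may restrict every $S_j$ to $\Xx$.

The matrices $K_i$ and $|\Pi|K_0$ have row and column sums $\preceq1$. They connect $Q$ with $Q'$ only if
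$|k(Q)-k(Q')|_1\le TH$, $Q\subset\hat Q'$ and $Q'\subset\hat Q$. Here $\hat Q$ is $Q$ dilated about its centre by the factor
$2^{(T+1)H}$. Moreover, the entries of $|\Pi|K_0$ are $\preceq1/b$. Also, a point lies in $\preceq1$ boxes whose
shapes are within distance $TH$ of a given shape.

Therefore Lemma~\ref{L:inc}(i) applies to the first factor with $\lambda=1/b$ and $M'=M$. Its norm is
$\preceq(M/b)^{1/2}+J^{1/2}\le2(M/b)^{1/2}$. By the same lemma the last factor has norm $\preceq M^{1/2}$. Since the
sets $X_j$ are disjoint, Lemma~\ref{L:inc}(ii) shows that each of the $\nu-1$ middle factors has norm $\preceq(MJ)^{1/2}$.
Multiplying these bounds gives \eqref{22}.

\emph{Step 3.} We also have $\|Y\|_{v\to v}\preceq M^\nu$ for $1\le v\le\infty$. The point $(1/p,1/s)$ is a convex
combination of $(1,0)$, $(1/2,1/2)$ and one of $(1,1)$, $(0,0)$. The respective weights are $1/p-1/s$, $2/\sigma$ and
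$1/\tau-1/\sigma$. Note that
\begin{equation}\label{ts}
1/p-1/s+1/\sigma=1/\tau' .
\end{equation}
Apply the Riesz--Thorin theorem to the vectors supported in a fixed set of $M^{C_1}$ boxes. By \eqref{1inf} and \eqref{22},
the norm of $Y$ from $\ell_p$ to $\ell_s$ on these vectors is
\[
\preceq\ (b^{-1}J^{-\nu})^{1/p-1/s}\,\big(b^{-1}(M/J)^{\nu+1}\big)^{1/\sigma}\,M^{\nu(1/\tau-1/\sigma)} .
\]
By \eqref{ts} this equals the asserted bound. For a general $c$, let $c'$ keep its $M^{C_1}$ largest entries. Then
$\|Y(c-c')\|_s\preceq M^{\nu-C_1(1/p-1/s)}\|c\|_p$. The asserted bound is at least $M^{-\nu-1}$, so this term is
negligible for large $C_1$.
\end{proof}

For the uniform norm we need the following expansion property.

\begin{lemma}\label{L:exp}
Fix $C_1,\delta>0$, and let $L$ be large in terms of them. Every family of at most $M^{C_1}$ boxes from $\Qq$ can be
ordered so that each of its boxes $Q$ contains at most $M^\delta$ points of $X$ which lie in a later box far from $Q$.
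\end{lemma}

\begin{proof}
It suffices to find, in every such nonempty family $\Ss$, a box that shares at most $M^\delta$ points with far boxes of
$\Ss$. We then put this box first, remove it and repeat.

Suppose that there is no such box. Then every box shares points of at least $cM^\delta$ colours with far boxes of $\Ss$. Fix
$Q_0\in\Ss$ and an integer $\nu>C_1/\delta$, and let $L\ge2\nu$. Consider the paths $Q_0,x^1,Q_1,\dots,x^\nu,Q_\nu$ in $\Ss$ with
$x^j\in Q_{j-1}\cap Q_j$, in which consecutive boxes are far and all colours are distinct. They realize at least
$(cM^\delta-\nu)^\nu/\nu!>M^{C_1}$ different sets of colours. So two paths with different sets of colours end at the same box.
They form a cycle in which some colour occurs only once, at a point between two far boxes. This contradicts
Lemma~\ref{L:shift}(ii).
\end{proof}

\section{Sampling recovery}\label{S4}

Let $\xi\subset\II^d$ consist of the nodes of $R_{m_*}$ and the nodes needed to evaluate $\tilde f$ on
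$X\cap[-1,2]^d$. Then $|\xi|\le CJ2^m$. Below, $J$ is a fixed power of $M$, rounded up. For a given $n$ we take the
largest $m$ with $CJ2^m\le n$, so that
\begin{equation}\label{n}
n\asymp J2^m,\qquad M\asymp\log^{d-1}n .
\end{equation}

\begin{theorem}\label{T:lin}
Let $1\le p<2<q<\infty$, $0<\theta\le\infty$ and $\alpha>1/p$. If the number $\gamma$ in \eqref{gamma} is positive, then
\eqref{new} holds.
\end{theorem}

\begin{proof}
By \eqref{emb} we may assume that $\theta\ge1$ and $f\in\UU$. Take $2<s<q$, let $\tau,\sigma$ be as in
Lemma~\ref{L:word}, and take $1/(\tau-1)<\eta<1$. Put
\begin{equation}\label{zeta}
\zeta:=\eta+\frac{(1-\eta)/\sigma+(1/p-1/\theta)_+-\kappa}{\alpha+1/\sigma}\ \ge\ \eta .
\end{equation}
Note that $(1/p-1/\theta)_+-\kappa=(1/p-1/\min(\theta,q))_+$ and $1-1/(\tau-1)=2-\max(p,s')$. Hence
$1-\zeta\to\gamma$ as $s\to q$ and $\eta-1/(\tau-1)\to0$. So we may fix $s,\eta$ such that $\zeta<1$ and $\zeta$ is as close to
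$1-\gamma$ as we wish. Put $J:=\lceil M^\eta\rceil$, and choose $m_0\le m$ with $b=2^{m-m_0}\asymp M^{\zeta-\eta}$. Then
$bJ\le M$, and $M^{1/\tau}J^{-1/\tau'}\le M^{-\delta}$ for some $\delta>0$. The number $T$ is chosen below, and $L:=2T$.

The algorithm starts from $g_{T+1}:=P_m\Ee R_{m_*}f$ and computes
\[
g_t:=g_{t+1}+\sum_{Q\in\Qq}\Big(\frac1J\sum_{x\in X_t}(\tilde f-g_{t+1})(x)\,\psi_Q(x)\Big)\psi_Q,\qquad t=T,\dots,1 .
\]
Its output is $P_{m_0}g_1$, restricted to $\II^d$. All sums are finite, and the output depends linearly on $f|_\xi$.

Let $e_t$ be the coefficient vector of $P_m\tilde f-g_t$. Then $e_t=Z_te_{t+1}-v_t$, where
\[
v_t(Q):=\frac1J\sum_{x\in X_t}(\tilde f-P_m\tilde f)(x)\,\psi_Q(x).
\]
By Lemma~\ref{L:rep}(ii) we have $|v_t|\ll(N_t+F_t)u$. Iterating the recursion, we obtain
\begin{equation}\label{err}
\Pi e_1=\Pi Z_1\cdots Z_Te_{T+1}-\sum_{t=1}^T\Pi Z_1\cdots Z_{t-1}v_t .
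\end{equation}

In the first term, substitute $Z_t=Z_t^{\rm n}+Z_t^{\rm f}$ and expand. Consider a product with $\nu$ far factors. If $\nu\ge1$, its
norm from $\ell_p$ to $\ell_s$ is $\preceq M^{1-\delta\nu}$ by Lemma~\ref{L:word}. This norm is also at most the norm on
$\ell_2$, which is $\preceq M^{\nu-\eta(T-\nu)/2}$ by Lemma~\ref{L:near}. Choose $\nu_0$ with $\delta\nu_0\ge\alpha+3$, and
then $T$ with $\eta(T-\nu_0)/2\ge\nu_0+\alpha+2$. We use the first bound for $\nu\ge\nu_0$ and the second for $\nu<\nu_0$.
Then every product has norm $\preceq M^{-\alpha-2}$. By Lemma~\ref{L:rep}(iii), the first term in \eqref{err} has
$\ell_s$-norm $\preceq2^{-am}$.

Up to a constant, the sum in \eqref{err} is majorized by a bounded number of vectors $Yu$ with
$Y=|\Pi|Y_1\cdots Y_t$ and $Y_j\in\{N_j,F_j\}$. If no factor $F_j$ occurs, then
$\|Yu\|_{s,q}\preceq\|u\|_{p,q}\ll M^\kappa2^{-am}$. Otherwise we use Lemma~\ref{L:word} and
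$\|u\|_p\ll M^{(1/p-1/\theta)_+}2^{-am}$. Since $\|\cdot\|_{s,q}\le\|\cdot\|_s$, we get
\[
\|\Pi e_1\|_{s,q}\ \preceq\ 2^{-am}\big(M^\kappa+b^{-1/\tau'}(M/J)^{1/\sigma}M^{(1/p-1/\theta)_+}\big).
\]

By \eqref{tem} at level $m_0$ and by \eqref{stab}, the function $P_{m_0}(\tilde f-g_1)$ has norm
$\ll2^{-m_0/q}b^{-1/s}\|\Pi e_1\|_{s,q}$ in $L_q(\II^d)$. We add the bound of Lemma~\ref{L:rep}(i) at level $m_0$. By
\eqref{ts} we have $a+1/s+1/\tau'=\alpha+1/\sigma$. Hence
\[
\|f-P_{m_0}g_1\|_q\ \preceq\ 2^{-\beta m_0}\big(M^\kappa+b^{-\alpha-1/\sigma}(M/J)^{1/\sigma}M^{(1/p-1/\theta)_+}\big)
\ \ll\ 2^{-\beta m_0}M^\kappa ,
\]
where the last step uses \eqref{zeta}. By \eqref{n} we have $2^{-m_0}\asymp M^\zeta/n$, and the theorem follows.
\end{proof}

\noindent{\bf Remark.} Let $0<p<2<q<\infty$ and $\min(\theta,q)\le p'$. By \eqref{emb}, the proof applies with
$p_1:=\max(p,q')$ and $\alpha_1:=a+1/p_1$ in place of $p$ and $\alpha$. This leaves $\beta$ and $\kappa$ unchanged. Since
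$\min(\theta,q)\le p_1'$ and $\alpha_1(2-p_1)>1/p_1-1/p_1'$, the corresponding $\gamma$ is positive. This completes the proof of
statement (i) of the Introduction.

\begin{theorem}\label{T:inf}
Let $0<p<2$, $0<\theta\le\infty$ and $\alpha>1/p$.
\begin{itemize}
\item[\rm(i)] For $q=\infty$, the bound \eqref{new} holds with $\gamma=\min(2-p,1)$.
\item[\rm(ii)] For $1\le p<q<\infty$ and $\theta\le p$, the bound \eqref{nonlin} holds.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to treat $\UU$ with $1<p<2$ and $\theta\ge1$. Indeed, for $p\le1$ we use \eqref{emb} with $p_1>1$ close
to $1$. Take a small $\delta>0$, and put $T:=1$, $J:=\lceil M^{p-1+2\delta}\rceil$ and $\vartheta:=\min(p,\theta)$.

Let $f\in\UU$ vanish on $\xi$. Then $R_{m_*}f=0$ and $\tilde f=0$ on $X$. Let $c$ be the coefficient vector of
$P_m\tilde f$, and let $c_\Ss$ be its restriction to a family $\Ss\subset\Qq$. We claim that for every fixed $C_1$, if $L$ is large enough,
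\begin{equation}\label{null}
\|c_\Ss\|_{p,\vartheta}\ \preceq\ M^{1/\vartheta-1/\theta}2^{-am}\qquad\text{whenever }|\Ss|\le M^{C_1}.
\end{equation}

Let $\Ss'$ consist of $\Ss$ and all boxes that share a point of $X$ with a box of $\Ss$. Then $|\Ss'|\le M^3|\Ss|$.
Order $\Ss'$ as in Lemma~\ref{L:exp}. Call a pair $(x,Q)$ with $Q\in\Ss'$ and $x\in X\cap Q$ \emph{marked} if $x$ lies in a
later box far from $Q$. Let $S_\bullet$ and $S_\circ$ be the incidence matrices of the marked and of the unmarked
pairs. Each box is in at most $M^\delta$ marked pairs. Two unmarked pairs with the same point have near boxes.

For $Q\in\Ss$, let $g_Q$ be the sum of $c_{Q'}\psi_{Q'}$ over all $Q'$ near $Q$. By the definition of $Z_1$,
\[
c_Q=(Z_1^{\rm n}c_{\Ss'})_Q+\frac1J\sum_{x\in X\cap Q}\psi_Q(x)\,g_Q(x).
\]
If $(x,Q)$ is unmarked, then every box $Q'\ni x$ far from $Q$ precedes $Q$, so $(x,Q')$ is marked. Since
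$\tilde f(x)=0$, Lemma~\ref{L:rep}(ii) gives
\[
|g_Q(x)|\ll(S_\bullet|c|)(x)+\big((S_\bullet+S_\circ)u\big)(x).
\]
If $(x,Q)$ is marked, we estimate $g_Q(x)$ term by term. For near $Q,Q'\in\Ss'$, let $N'(Q,Q')$ be $1/J$ times the number of
$x\in Q'$ such that $(x,Q)$ is marked, and let $N'(Q,Q'):=0$ otherwise. Then on $\Ss$ we have
\begin{equation}\label{split}
|c|\ \ll\ |Z_1^{\rm n}c_{\Ss'}|+N'|c_{\Ss'}|+J^{-1}S_\circ^\top S_\bullet(|c_{\Ss'}|+u)+J^{-1}S_\circ^\top S_\circ u .
\end{equation}

We estimate these four operators with respect to $\|\cdot\|_{p,\vartheta}$. The first has norm $\preceq J^{-1/p'}$ by
Lemma~\ref{L:near}. The matrix $N'\le N_1$ has row sums $\preceq M^\delta/J\le M^{-\delta}$, so its norm is
$\preceq M^{-\delta/p'}$. The fourth is majorized by $N_1$, so its norm is $\preceq1$. For the third, Schur's test and
\eqref{stab} give, for arbitrary vectors $v$ and $y$,
\[
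\|S_\bullet v\|_p\ll M^{\delta/p}\|v\|_{p,1}\ll M^{\delta/p+1-1/\vartheta}\|v\|_{p,\vartheta},\qquad
\|S_\circ^\top y\|_{p,\vartheta}\preceq M^{1/\vartheta-1/p}J^{1/p'}\|y\|_p .
\]
So its norm is $\preceq(M^{p-1+\delta}/J)^{1/p}\le M^{-\delta/p'}$. Thus \eqref{split} yields
\[
\|c_\Ss\|_{p,\vartheta}\ \preceq\ M^{-\delta/p'}\|c_{\Ss'}\|_{p,\vartheta}+\|u\|_{p,\vartheta}.
\]
Iterate this inequality $\lceil(\alpha+2)p'/\delta\rceil$ times. All families that occur have at most $M^C$ boxes. By
Lemma~\ref{L:rep} we have $\|c\|_{p,\vartheta}\ll M^{\alpha+2}2^{-am}$ and
$\|u\|_{p,\vartheta}\ll M^{1/\vartheta-1/\theta}2^{-am}$. This proves \eqref{null}.

\emph{Assertion} (i). Let $\Ss$ be the family of boxes containing a given point $x$. Then
$|P_m\tilde f(x)|\ll\|c_\Ss\|_{p,1}\ll M^{1-1/\vartheta}\|c_\Ss\|_{p,\vartheta}$. By \eqref{null} and Lemma~\ref{L:rep}(i),
\[
\rho:=\sup\{\|f\|_\infty:\ f\in\UU,\ f|_\xi=0\}\ \preceq\ 2^{-am}M^{1-1/\theta}.
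\]
The class $\UU$ is convex and symmetric. So by the Hahn--Banach theorem (Smolyak's lemma), for each $x\in\II^d$ there are numbers
$\lambda_y(x)$, $y\in\xi$, such that $|f(x)-\sum_{y\in\xi}\lambda_y(x)f(y)|\le\rho$ for all $f\in\UU$. Partition $\II^d$ into small
cubes, and use on each cube the numbers belonging to one of its points. By equicontinuity, the error of the resulting
linear algorithm exceeds $\rho$ by an arbitrarily small amount. It remains to note that
$2^{-m}\asymp M^{p-1+2\delta}/n$ by \eqref{n}.

\emph{Assertion} (ii). Take $p<s<q$, and let $\Ss$ carry the $M^{C_1}$ largest entries of $c$. For large $C_1$,
\[
\|c\|_s\le\|c_\Ss\|_p+M^{-C_1(1/p-1/s)}\|c\|_p\preceq2^{-am}.
\]
By \eqref{tem}, \eqref{stab} and Lemma~\ref{L:rep}(i), we get $\|f\|_q\preceq2^{-\beta m}$ for every $f\in\UU$ vanishing on $\xi$.
An algorithm that returns any element of $\UU$ with the given values on $\xi$ has at most twice this error. Now apply \eqref{n}.
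\end{proof}

The next lower bounds use the usual bump functions; see \cite{GT} for related bounds with $q<\infty$. They complete the proof
of \eqref{sharp}, and they show that \eqref{nonlin} is sharp up to $\varepsilon$ for $p=1$.

\begin{theorem}
Let $0<p<q\le\infty$, $0<\theta\le\infty$ and $\alpha>1/p$. Then
\[
\varrho_n(\BB)_q\gg n^{-\beta},\qquad \varrho_n(\BB)_\infty\gg n^{-a}(\log^{d-1}n)^{(1-1/\theta)_+}.
\]
\end{theorem}

\begin{proof}
Given $n$ nodes, take $m$ with $2n\le2^m<4n$. For each $k\in\Gamma$, at least half of the dyadic cells $I\subset\II^d$ with
sides $2^{-k_i}$ have no node in their interior. Call these cells empty. Fix a smooth $\phi\ge0$, $\phi\ne0$, supported in
$(0,1)^d$, and let $\phi_I$ be its affine copy on $I$. If $j\in\ZZ_+^d$ vanishes outside $e$, then
\[
2^{\alpha|j|_1}\omega^e_l(\phi_I,2^{-j})_p\ \ll\ 2^{\alpha|j|_1-m/p}\prod_{i\in e}2^{-l(j_i-k_i)_+}
\ \le\ 2^{am}\,2^{-\min(\alpha,l-\alpha)|j-k|_1}.
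\]
Let $f$ be a sum of $N$ functions $\phi_I$ with empty cells of distinct shapes. The $v$th power of the modulus is
subadditive for $v=\min(p,\theta,1)$. So Young's inequality gives $B(f)\ll2^{am}N^{1/\theta}$. Since $f$ vanishes at the nodes,
every algorithm has error at least $c\|f\|_q/B(f)$.

The choice $N=1$ gives the first bound, and the second one for $\theta\le1$. The sum of $\phi_I$ over all empty cells has integral
$\gg M$, so it is $\gg M$ at some point $x$. Keep only the terms with $\phi_I(x)>0$; there is at most one for each shape. Then
$N\ll M$ and $\|f\|_\infty\gg M$. This gives the second bound for $\theta>1$.
\end{proof}

\begin{theorem}
Let $1<p<2$ and $\alpha>1/p$. The bounds of Theorems~\ref{T:lin} and~\ref{T:inf} with $\theta=p$ hold for the class
$W^\alpha_p$. Consequently, \eqref{iff} holds for all $1<p<q<\infty$.
\end{theorem}

\begin{proof}
The Jawerth--Franke embedding states that $W^\alpha_p\subset C\,B^{a+1/p_1}_{p_1,p}$ for $p<p_1<\infty$; see \cite{HV} and
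\cite[Chapter 3]{DTU}. Apply the two theorems to this Besov class with $p_1$ close to $p$. The exponents are continuous in
$p_1$, and \eqref{gamma} is positive for $\theta=p$. This proves the bounds and the ``only if'' part of \eqref{iff}. The ``if''
part is the result of \cite{BU} quoted in the Introduction.
\end{proof}

\section{Appendix}\label{S5}

Let $\Xx\subset X$ have at most $M^C$ points, with $C$ fixed, and let $S$ be the incidence matrix on $\Xx\times\Qq$. Recall that
$\hat Q$ is the box $Q$ dilated by the factor $2^{(T+1)H}$. The next lemma uses only Lemma~\ref{L:shift}(i) and the fact that each box
contains $\ll J$ points of $X$. All operator norms are taken from $\ell_2$ to $\ell_2$.

\begin{lemma}\label{L:inc}
\begin{itemize}
\item[\rm(i)] Let $\Theta\ge0$ be a matrix on $\Qq\times\Xx$ with $\Theta(Q,x)=0$ for $x\notin\hat Q$. Suppose that its entries are
$\preceq\lambda$ and its row sums are $\preceq J$. Suppose also that for each $x$, the sums $\sum_{k(Q)=k}\Theta(Q,x)$ are
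$\preceq1$, and are nonzero for $\preceq M'$ shapes $k$. Then
$\|\Theta\|\preceq(\lambda M')^{1/2}+J^{1/2}$. In particular, $\|S\|\preceq M^{1/2}$.
\item[\rm(ii)] Let $K\ge0$ be a matrix on $\Qq\times\Qq$ with $\|K\|\preceq1$, such that $K(Q,Q')=0$ unless $Q\subset\hat Q'$ and
$Q'\subset\hat Q$. Then the off-diagonal part of $SKS^\top$ has norm $\preceq(MJ)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\ne y$ be points of $\Xx\cap\hat Q$. Then $|x_i-y_i|\le2^{-k_i(Q)+O(H)}$ for all $i$, while the product of these distances is at
least $2^{-m-H}$. Hence
\begin{equation}\label{shape}
k_i(Q)=-\log|x_i-y_i|+O(H),\qquad1\le i\le d .
\end{equation}
For each $i$, number the points of $\Xx$ by $0,1,2,\dots$ in increasing order of the $i$th coordinate. An \emph{$i$-block} is a set of points
whose numbers lie in a given dyadic interval. Each point lies in $\preceq1$ blocks.

(i) A \emph{cluster} is an intersection of a $1$-block, a $2$-block, \dots, and a $d$-block. Each point lies in $\preceq1$ clusters.
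Each set $\Xx\cap\hat Q$ is a disjoint union of $\preceq1$ clusters; fix such a partition for every $Q$. Write
$\Theta=\Theta_1+\Theta_2$, where $\Theta_1$ keeps the entries $(Q,x)$ for which the cluster of $x$ in this partition is a single point.

The matrix $\Theta_1$ has row sums $\preceq\lambda$ and column sums $\preceq M'$. By \eqref{shape}, a cluster with at least two
points lies in $\hat Q$ for $\preceq1$ shapes $k(Q)$ only. So $\Theta_2$ has column sums $\preceq1$, and its row sums are $\preceq J$.
Schur's test proves the bound. For $\Theta=S^\top$ take $\lambda=1$ and $M'=M$.

(ii) For an $i$-block with at least two points, take the smallest dyadic interval that defines it. Let $v$ be the largest $i$th coordinate
of a point numbered in the first half of this interval. Let $\Ll_i(x)$ be the set of integers within distance $C_2H$ of one of the numbers
$-\log|x_i-v|$, where $v\ne x_i$ comes from an $i$-block containing $x$, and $C_2$ is a large constant. Then $|\Ll_i(x)|\preceq1$.

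Suppose that $x\ne y$, $x\in Q$, $y\in Q'$ and $K(Q,Q')\ne0$. Then \eqref{shape} holds for both $Q$ and $Q'$. The value $v$ of
the smallest $i$-block containing $x$ and $y$ lies between $x_i$ and $y_i$. So the larger of $|x_i-v|$ and $|y_i-v|$ is within a factor $2$
of $|x_i-y_i|$. Therefore, for each $i$, either $k_i(Q)\in\Ll_i(x)$ or $k_i(Q')\in\Ll_i(y)$.

For $e\subset\{1,\dots,d\}$, let $S^e$ keep the entries $(x,Q)$ of $S$ with $k_i(Q)\in\Ll_i(x)$ for all $i\in e$. Let $\bar e$ be the
complement of $e$. We have shown that, off the diagonal,
\[
SKS^\top\ \le\ \sum_eS^eK(S^{\bar e})^\top .
\]
Since $|k(Q)|_1=m$, each row of $S^e$ involves $\preceq M_e:=m^{(d-1-|e|)_+}$ shapes. By (i),
$\|S^e\|\preceq M_e^{1/2}+J^{1/2}$. Finally, $M_eM_{\bar e}\le M$ and $J\le M$, so
$\|S^e\|\,\|S^{\bar e}\|\preceq(MJ)^{1/2}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGR} Z. Allen-Zhu, R. Gelashvili, I. Razenshteyn, Restricted isometry property for general $p$-norms, arXiv:1407.2178.

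\bibitem{BCSTT} A. Basit, A. Chernikov, S. Starchenko, T. Tao, C.-M. Tran, Zarankiewicz's problem for semilinear hypergraphs, arXiv:2009.02922.

\bibitem{BGIKS} R. Berinde, A. C. Gilbert, P. Indyk, H. Karloff, M. J. Strauss, Combining geometry and combinatorics: a unified approach to sparse signal recovery, arXiv:0804.4666.

\bibitem{BU} G. Byrenheid, T. Ullrich, Optimal sampling recovery of mixed order Sobolev embeddings via discrete Littlewood--Paley type characterizations, arXiv:1603.04809.

\bibitem{CH} T. M. Chan, S. Har-Peled, On the number of incidences when avoiding an induced biclique in geometric settings, arXiv:2112.14829.

\bibitem{DT} F. Dai, V. Temlyakov, Universal discretization and sparse sampling recovery, arXiv:2301.05962.

\bibitem{Da} I. Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.

\bibitem{D1} Dinh D\~ung, B-spline quasi-interpolant representations and sampling recovery of functions with mixed smoothness, J. Complexity 27 (2011), 541--567. Numbering follows the arXiv version of September 2010.

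\bibitem{D2} Dinh D\~ung, Optimal sampling recovery of functions with mixed smoothness, arXiv:2612.06814.

\bibitem{DTU} Dinh D\~ung, V. Temlyakov, T. Ullrich, \emph{Hyperbolic Cross Approximation}, Birkh\"auser, 2018.

\bibitem{DKU} M. Dolbeault, D. Krieg, M. Ullrich, A sharp upper bound for sampling numbers in $L_2$, Appl. Comput. Harmon. Anal. 63 (2023), 113--134.

\bibitem{GT} A. Gasnikov, V. Temlyakov, Some lower bounds for optimal sampling recovery of functions with mixed smoothness, arXiv:2412.02797.

\bibitem{GMM} V. Guruswami, P. Manohar, J. Mosheiff, $\ell_p$-spread and restricted isometry properties of sparse random matrices, arXiv:2108.13578.

\bibitem{HV} M. Hansen, J. Vyb\'\i ral, The Jawerth--Franke embedding of spaces with dominating mixed smoothness, Georgian Math. J. 16 (2009), 667--682.

\bibitem{JUV} T. Jahn, T. Ullrich, F. Voigtlaender, Sampling numbers of smoothness classes via $\ell^1$-minimization, arXiv:2212.00445.

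\bibitem{KNU} B. K\"a{\ss}emodel, S. Neumayer, T. Ullrich, Sparse grids corrected by digital nets: optimal explicit sampling recovery of functions with bounded mixed derivative in $L_p$, arXiv:2612.04302.

\bibitem{K} D. Krieg, Optimal Monte Carlo methods for $L^2$-approximation, Constr. Approx. 49 (2019), 385--403.

\bibitem{KN} D. Krieg, E. Novak, A universal algorithm for multivariate integration, Found. Comput. Math. 17 (2017), 895--916.

\bibitem{KPUU} D. Krieg, K. Pozharska, M. Ullrich, T. Ullrich, Sampling recovery in $L_2$ and other norms, arXiv:2305.07539.

\bibitem{Sk} M. M. Skriganov, Constructions of uniform distributions in terms of geometry of numbers, Algebra i Analiz 6 (1994), 200--230.

\bibitem{S} S. A. Smolyak, Quadrature and interpolation formulas for tensor products of certain classes of functions, Dokl. Akad. Nauk SSSR 148 (1963), 1042--1045.

\bibitem{Te} V. Temlyakov, On approximate recovery of functions with bounded mixed derivative, J. Complexity 9 (1993), 41--59.

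\end{thebibliography}

\end{document}
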